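# Pure Connection Formalism for Gravity: Non-linear Reality Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delfino, Krasnov and Scarinci found the reality condition and mode decomposition for gravitons described by an ${\rm SL}(2,\mathbb C)$ connection linearized around de Sitter space. They left open whether their real structure extends to the interacting theories $f(F\wedge F)$ other than General Relativity. We show that it extends for every $f$. The extension is exact and diffeomorphism covariant, and it acts on all analytic asymptotically de Sitter solutions. Its real section carries a real symplectic form and is isomorphic to the phase space of Lorentzian General Relativity. We also determine when an extension can be local in spacetime, allowing any number of derivatives. If $f$ first differs from General Relativity at order $n$, a local extension exists to order $n-2$ in the field and none exists to order $n-1$. Thus all these theories have a real phase space, and only General Relativity admits a local extension of the linear condition.

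## 1 Introduction

General Relativity (GR) with $\Lambda\neq0$ is one member of an infinite family of theories whose only field is a complex ${\rm SO}(3)$ connection [1, 2]. The members are labelled by a function $f$ of the matrix $F^i\wedge F^j$. Paper [1] analysed their common linearization around de Sitter space. It constructed an anti-linear involution $\mathcal R$ of the space of linear solutions, of second order in derivatives, and expanded the fixed points of $\mathcal R$ in canonically normalized modes. Whether the full space of solutions has a suitable real structure was posed there as an open problem. Here we solve that problem for classical solutions that are analytic at future infinity.

### 1.1 Earlier work

Most of the evidence gathered since [1] has been negative. In the Minkowski limit the modified theories have non-zero all-plus amplitudes and vanishing all-minus ones [3, 4]. As explained in [4], this conflicts with unitarity for the usual inner product, and the existence of other reality conditions was left open.

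The closest non-linear result is due to Krasnov and Mitsou [5]. For a four-parameter family of theories, they showed that reality of the 3-metric and its time derivative is preserved by the evolution only in GR and self-dual gravity. (The latter lies outside the class considered here.) More recently, Alexander and Hell [6] proposed a perturbative prescription in which reality conditions are read off from the action for the propagating modes.

We use two earlier ideas about conformal infinity. Friedrich [7] parameterized asymptotically de Sitter Einstein metrics by data there, using a regular system of evolution equations. Fine, Herfray, Krasnov and Scarinci [8] solved the Riemannian connection equations order by order near infinity, and found that the free data are the same for all $f$. A non-local perturbative field redefinition relating these theories to GR is discussed in [9].

### 1.2 Reality at infinity

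We show that the equations of any theory in the family form a regular Cauchy–Kovalevskaya system at future infinity, so that the asymptotic expansion converges. The data are a coframe $e$ and a transverse tracefree tensor $\tau$. The reality condition is

$$e\ \text{ real},\qquad {\rm Im}\,\tau=2\,C(e),\tag{1}$$

where $C$ is the Cotton–York tensor. Theorem 1 shows that (1) reduces to the condition of [1] in the linear theory and to reality of the metric in GR. It also shows that (1) makes the exact symplectic form real for every $f$.

### 1.3 Locality

Condition (1) is local at infinity, but testing it at a finite time requires solving the field equations. One may ask for an extension of $\mathcal R$ built from the field and its derivatives at a single point. Theorem 2 excludes this for every $f$ other than GR. In contrast to [5], it covers the whole family and every local candidate. The obstruction is the all-plus vertex of [3, 4], but the proof uses neither a Minkowski limit nor an inner product.

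Sections 2 and 3 review the theory and its linearization. Section 4 constructs the space of solutions, and Section 5 its real structure. Section 6 treats locality. We end with a discussion.

## 2 The theory

This section collects known material [1, 2].

### 2.1 Action and field equations

Let $F^i=dA^i+\frac12\epsilon^{ijk}A^j\wedge A^k$. Let $f$ be an ${\rm SO}(3,\mathbb C)$-invariant function of a symmetric $3\times3$ matrix, homogeneous of degree one and holomorphic near the identity. Its Hessian at the identity is $-\frac g2P$, where $P$ projects on symmetric tracefree matrices. As in [1], we assume $g>0$. The higher Taylor coefficients may be complex. The action is

$$S[A]=-i\int f(F\wedge F),\qquad f_{\rm GR}(X)=\frac g3\big({\rm Tr}\sqrt X\big)^2 .\tag{2}$$

The overall sign is opposite to that of [1], and gives the standard sign of the Einstein–Hilbert action in signature $(-,+,+,+)$. The canonically normalized field is then $\sqrt g\,\delta A$ in place of $\sqrt g\,\delta A/i$. The formulas of [1] for that field are unchanged, and its variable $h$ becomes a real multiple of the metric perturbation, as intended there.

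Define a matrix $X$, a 4-form $\mu$ and a matrix $\psi$ by

$$F^i\wedge F^j=X^{ij}\mu,\qquad {\rm Tr}X=3,\qquad \psi=-\frac2g\Big(\frac{\partial f}{\partial X}-\frac{f(\mathbb 1)}3\mathbb 1\Big).\tag{3}$$

The field equations are

$$\mathcal E_i:=d_A\psi_{ij}\wedge F^j=0.\tag{4}$$

Since $\psi=X-\mathbb 1+O((X-\mathbb 1)^2)$, we can use $\chi=P\psi$ as the independent variable:

$$X=\mathbb 1+\chi+O(\chi^2),\qquad \psi=\chi+\zeta(\chi)\mathbb 1,\qquad\zeta=O(\chi^2).\tag{5}$$

### 2.2 Two identities

Invariance of $f$ gives $[X,\psi]=0$. Together with homogeneity this gives $X^{ij}d_A\psi_{ij}=0$. Hence, for any connection and any vector field $\xi$,

$$d_A\mathcal E_i=\epsilon_{ikl}(\psi X)_{lk}\,\mu=0,\qquad \iota_\xi F^i\wedge\mathcal E_i=-\tfrac12X^{ij}d_A\psi_{ij}\wedge\iota_\xi\mu=0.\tag{6}$$

### 2.3 The order of a deformation

Adding a multiple of the topological term ${\rm Tr}X$ to $f$ does not change (4). Choose $c_0$ so that $f-f_{\rm GR}-c_0{\rm Tr}X$ vanishes at the identity. Its first and second derivatives then vanish there too. If it vanishes identically, the theory is GR. Otherwise, on ${\rm Tr}X=3$,

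$$f-f_{\rm GR}-c_0{\rm Tr}X=W(X-\mathbb 1)+O\big((X-\mathbb 1)^{n+1}\big),\tag{7}$$

where $W\ne0$ is a homogeneous polynomial of degree $n\ge3$ on tracefree matrices. We call $n$ the *order* of the deformation. With $W'$ the tracefree gradient,

$$\psi_f-\psi_{\rm GR}=-\frac2g\,W'(X-\mathbb 1)+O\big((X-\mathbb 1)^n\big).\tag{8}$$

The trace of the left side is of order $n$ by Euler's identity.

## 3 Free theory

We now put the results of [1] in the form needed below.

### 3.1 The reality condition

The background is $A_0^i=(i/t)\,dx^i$ with $t<0$. It describes the metric $(Mt)^{-2}(-dt^2+d\vec x^2)$, where $M^2=\Lambda/3$. Write $A=A_0+a$, and let $d_1a$ be the first variation of $X$.

On transverse tracefree tensors define $(c\,a)_{ij}=\epsilon_{ikl}\partial_ka_{lj}$ and

$$D=-i\partial_t+c-i/t,\qquad \tilde D=i\partial_t+c-i/t .$$

It is shown in [1] that $d_1a=-t^2Da$, that the field equation is $\frac12t^2D\tilde Da=a$, and that

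$$\mathcal Ra=\tfrac12t^2D\,\overline{\tilde Da}$$

is an involution on solutions. In terms of $\gamma=t^2\tilde Da$ these statements become

$$a=\tfrac12\Big(\frac{i\gamma}t-i\dot\gamma+c\gamma\Big),\qquad\ddot\gamma-\frac2t\dot\gamma+c^2\gamma=0,\qquad\mathcal R:\gamma\mapsto\bar\gamma,\tag{9}$$

$$d_1a=\tfrac12t^2\big(\ddot\gamma-c^2\gamma+2ic\dot\gamma\big).\tag{10}$$

The first formula in (9) is the linearized self-dual spin connection of the metric $(Mt)^{-2}\big(-dt^2+(\delta_{ij}+\gamma_{ij})dx^idx^j\big)$.

### 3.2 Behaviour at infinity

A solution of (9) has the expansion $\gamma=\gamma_0+\frac12t^2c^2\gamma_0+t^3\gamma_3+\dots$, and is determined by $\gamma_0$ and $\gamma_3$. Substituting this gives

$$a=\frac{i\gamma_0}{2t}+O(1),\qquad d_1a=t^3\big(3\gamma_3+ic^3\gamma_0\big)+O(t^4).\tag{11}$$

### 3.3 Plane waves

Let $k\cdot x=-\omega t+\vec k\cdot\vec x$, where $k$ may be complex and $\omega^2=\vec k\cdot\vec k\ne0$. Let $i\vec k\times m=\pm\omega m$, so that $m$ is null and transverse. Then (9) is solved by

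$$\gamma_{ij}=m_im_j(1+i\omega t)e^{ik\cdot x},\tag{12}$$

and (10) gives

$$d_1a=0\quad\text{(upper sign)},\qquad (d_1a)_{ij}=-2i\omega^3t^3m_im_je^{ik\cdot x}\quad\text{(lower sign)}.\tag{13}$$

Complex conjugation of (12) sends $k$ to $-\bar k$ and exchanges the two signs.

## 4 Solutions near future infinity

The class of connections used here is a Lorentzian version of that in [8], where the equations were solved as formal series. The regular system below, and the resulting convergence for general $f$, are new.

### 4.1 Asymptotically de Sitter connections

Let $\mathcal I$ be an oriented real analytic 3-manifold, placed at $t=0$ in $\mathbb R\times\mathcal I$. In Sections 4 and 5, fields are complex valued and analytic near $\mathcal I$, so they extend holomorphically to a complex neighbourhood.

A connection is *asymptotically de Sitter* if $A^i=\alpha^i/t$, where $(dt,\alpha^i)$ is an analytic coframe near $\mathcal I$. We identify connections related by an analytic gauge transformation, or by a holomorphic change of coordinates that fixes $\mathcal I$ pointwise. Let ${\rm Sol}_f$ be the resulting space of germs of solutions of (4) along $\mathcal I$.

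For such a connection

$$t^2F^i=-dt\wedge\alpha^i+\tfrac12\epsilon^{ijk}\alpha^j\wedge\alpha^k+t\,d\alpha^i .\tag{14}$$

Thus $X$ and $\psi$ are analytic, with $X=\mathbb 1$ and $\psi=0$ on $\mathcal I$. We define a coframe $e$ of $\mathcal I$ by $\alpha^i|_{T\mathcal I}=ie^i$.

### 4.2 Gauge-fixing

When $A$ has no $dt$ component, we regard $\alpha$ as a $t$-dependent coframe of $\mathcal I$. We then define $\vartheta$ and $\Gamma$ by

$$b^i:=\tfrac12\epsilon^{ijk}\vartheta^j\wedge\vartheta^k=\tfrac12\epsilon^{ijk}\alpha^j\wedge\alpha^k+t\,d\alpha^i,\qquad A=\frac\vartheta t+\Gamma ,\tag{15}$$

where $d$ is now spatial and $\vartheta=\alpha$ at $t=0$. The cofactor map is locally invertible on invertible matrices. Therefore $\vartheta$, and also $\Gamma=(\alpha-\vartheta)/t$, are holomorphic functions of $(t,\alpha,d\alpha)$. The terms of order $t$ in (15) give $de^i+\epsilon^{ijk}\Gamma^j\wedge e^k=0$, so $\Gamma|_{t=0}$ is the Levi-Civita connection of $e$.

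**Lemma 1.** *Every asymptotically de Sitter connection can be brought, without changing $e$, to a gauge in which*

$$A(\partial_t)=0,\qquad t^2F^i=-dt\wedge X^{ij}\vartheta^j+b^i .\tag{16}$$

*Proof.* The 2-forms $X^{-1/2}F$ have wedge products proportional to $\delta^{ij}$. They can be written as $-\theta^0\wedge\theta^i+\frac12\epsilon^{ijk}\theta^j\wedge\theta^k$, and they determine the metric $\theta^0\theta^0+\theta^i\theta^i$ algebraically [10]. Let $\hat{\mathsf g}$ be this metric times $(\det X)^{-1/2}$. By (14), $t^2\hat{\mathsf g}$ is analytic and equals $dt^2+\alpha^i\alpha^i$ on $\mathcal I$.

We introduce geodesic coordinates as in [11]. For $t'=e^ut$, the condition $|d\log t'|^2_{\hat{\mathsf g}}=1$ reads

$$2\langle dt,du\rangle+t|du|^2=(1-|dt|^2)/t,$$

with products taken in $t^2\hat{\mathsf g}$. This equation is analytic and non-characteristic, so it has a solution with $u|_{\mathcal I}=0$. Transport the coordinates of $\mathcal I$ along the gradient of $t'$, and drop the prime. Then $t^2\hat{\mathsf g}$ is $dt^2$ plus a spatial metric. It follows that $\alpha(\partial_t)=0$ on $\mathcal I$. Hence $A(\partial_t)$ is analytic, and a gauge transformation equal to the identity on $\mathcal I$ removes it.

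We now have $t^2F=-dt\wedge Z\vartheta+b$ for a matrix $Z$ equal to $\mathbb 1$ on $\mathcal I$. The symmetric part of $Z$ is $NX$ for some function $N$. The antisymmetric part can be absorbed in a shift $\tilde\vartheta^i=\vartheta^i+s^idt$, giving

$$t^2F^i=-N\,dt\wedge X^{ij}\tilde\vartheta^j+\tfrac12\epsilon^{ijk}\tilde\vartheta^j\wedge\tilde\vartheta^k .$$

We may take $t\theta^0=N(\det X)^{1/4}dt$ and $t\theta^i=(\det X)^{-1/4}(X^{1/2}\tilde\vartheta)^i$. Then

$$t^2\hat{\mathsf g}=N^2dt^2+(\det X)^{-1}X_{ij}\tilde\vartheta^i\tilde\vartheta^j .$$

Our choice of coordinates forces $s=0$ and $N=1$. ∎

### 4.3 Evolution equations

Let $\nabla=\vartheta^k\nabla_k$ be the spatial covariant derivative of $\Gamma$. That of $A$ has components

$$\mathcal D_k=\nabla_k+t^{-1}J_k,\qquad (J_kv)_i=\epsilon_{ikl}v_l,$$

where $J_k$ acts on every internal index. Put $\nu=\vartheta^1\wedge\vartheta^2\wedge\vartheta^3$. Substituting (16) into (4) gives

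$$t^2\mathcal E_i=\big[\dot\psi_{ij}+\epsilon_{jkl}(\mathcal D_k\psi)_{im}X_{ml}\big]dt\wedge b^j+(\mathcal D_j\psi)_{ij}\,\nu .\tag{17}$$

For symmetric $\psi$, contraction of the $\epsilon$ symbols gives

$$(J_j\psi)_{ij}=0,\qquad\epsilon_{jkl}(J_k\psi)_{il}=-3(P\psi)_{ij}.\tag{18}$$

Suppose that on a solution $\psi$ starts with $t^\ell\psi_\ell$, where $\ell\geq1$. Then $\psi_\ell$ is tracefree by (5), and (17) gives $(\ell-3)\psi_\ell=0$. So $\chi=t^3\tau$ with $\tau$ analytic. By (5),

$$X=\mathbb 1+t^3Y,\qquad\psi=t^3p,\qquad p=\tau+t^3z\,\mathbb 1,\tag{19}$$

where $Y$ and $z$ are holomorphic functions of $(t,\tau)$ determined by $f$.

With this substitution, (18) cancels all the singular terms in (17). We find $\mathcal E_i=t\,(Q_{ij}\,dt\wedge b^j+G_i\nu)$, where

$$Q_{ij}=\dot p_{ij}+3t^2z\,\delta_{ij}+\epsilon_{jkl}\big(\nabla_kp_{im}X_{ml}+t^2(J_k\tau)_{im}Y_{ml}\big),\qquad G_i=\nabla_jp_{ij}.$$

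The second condition in (16) is $\dot A=-t^{-2}X\vartheta$. Together with $PQ=0$ it gives

$$\begin{aligned}\dot\alpha^i&=\Gamma^i-t^2Y^{ij}\vartheta^j,\\ \dot\tau_{ij}&=-P\Big[\epsilon_{jkl}\big(\nabla_kp_{im}X_{ml}+t^2(J_k\tau)_{im}Y_{ml}\big)\Big].\end{aligned}\tag{20}$$

The right-hand sides are holomorphic in $t$, $\alpha$, $\tau$ and their first spatial derivatives, including at $t=0$. By the Cauchy–Kovalevskaya theorem, (20) has a unique analytic solution near $\mathcal I$ for any analytic initial values $(ie,\tau)$.

### 4.4 Propagation of the constraint

Take a solution of (20) and put $A=\alpha/t$. Its curvature is (16), so the matrices (19) are indeed those defined by (3), and the identities (6) apply.

Use the second identity with $\xi=\partial_t$, and then with $\xi$ dual to $\vartheta^k$. This gives

$$X_{ij}Q_{ij}=0,\qquad (XG)_k+\epsilon_{ijk}Q_{ij}=0 .$$

Since $PQ=0$ and ${\rm Tr}X=3$, it follows that

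$$Q_{ij}=-\tfrac12\epsilon_{ijk}(XG)_k .\tag{21}$$

The first identity in (6), with the spatial Bianchi identity for $b$, now gives

$$\partial_t(tG_i\nu)=t(\mathcal D_jQ)_{ij}\,\nu=\Big[(XG)_i-\frac t2\epsilon_{ijk}\nabla_j(XG)_k\Big]\nu .$$

The term $G_i\nu$ cancels between the two sides. After division by $t$,

$$\partial_t(G_i\nu)=\Big[t^2(YG)_i-\tfrac12\epsilon_{ijk}\nabla_j(XG)_k\Big]\nu .$$

This equation is regular, linear and homogeneous. If $G=0$ at $t=0$, all its Taylor coefficients in $t$ vanish. Then $G=0$, and $Q=0$ by (21), so all the field equations hold.

### 4.5 The space of solutions

From now on $\tau$ denotes the value of $t^{-3}\psi$ on $\mathcal I$, and $\nabla$ is the Levi-Civita derivative of $q=e^i\otimes e^i$. A gauge transformation rotates $e$ and $\tau$. A coordinate change that fixes $\mathcal I$ rescales $t$ by a nowhere vanishing function. So the identifications of Section 4.1 act by

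$$(e,\tau)\mapsto(\rho\,Oe,\ \rho^{-3}O\tau O^T),\qquad O:\mathcal I\to{\rm SO}(3,\mathbb C),\quad\rho:\mathcal I\to\mathbb C^*,\tag{22}$$

and every analytic pair $(O,\rho)$ occurs. Two solutions with the same data are equivalent, by Lemma 1 and uniqueness for (20). We have proved the following.

**Proposition 1.** *For every $f$, the space ${\rm Sol}_f$ is in bijection with the analytic pairs $(e,\tau)$ modulo (22), where $e$ is a complex coframe and $\tau$ is symmetric, tracefree and satisfies $\nabla_j\tau_{ij}=0$.*

## 5 Reality conditions

This section contains our first main result.

### 5.1 The real structure

Equation (11) shows that simply conjugating $e$ and $\tau$ would not reproduce $\mathcal R$, because $\tau$ is not real when $\gamma$ is. The correction is given by the Cotton–York tensor

$$C_{ij}(e)=\epsilon_{ikl}\nabla_k\big(R_{lj}-\tfrac14R\,\delta_{lj}\big).$$

We use its standard properties [12]. It is symmetric, tracefree and divergence free, and it transforms like $\tau$ under (22). On a closed manifold, $\int C^{ab}\delta q_{ab}\,{\rm vol}_e$ is a constant multiple of the variation of the gravitational Chern–Simons functional. Here ${\rm vol}_e=e^1\wedge e^2\wedge e^3$.

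Define

$$T=\tau-2i\,C(e),\qquad\mathcal R_f:(e,T)\mapsto(\bar e,\bar T).\tag{23}$$

The tensor $T$ obeys the same constraints and transformation law as $\tau$, and conjugation preserves both. By Proposition 1, $\mathcal R_f$ is an anti-holomorphic involution of ${\rm Sol}_f$. It commutes with real analytic diffeomorphisms of $\mathcal I$. By the *real section* we mean the solutions that have a representative with real $e$ and $T$. This is condition (1).

### 5.2 Symplectic form

Let $\mathcal I$ be closed. Up to an exact Chern–Simons term, the boundary term in the variation of (2) is

$$\Theta=ig\int_{t={\rm const}}\psi_{ij}F^j\wedge\delta A^i=ig\int p_{ij}\,b^j\wedge\delta\alpha^i .$$

The symplectic form $\Omega=\delta\Theta$ is independent of $t$ on solutions. The last expression is regular at $t=0$, where it equals $\frac g2\int\tau^{ab}\delta q_{ab}\,{\rm vol}_e$. The Cotton part of $\tau$ contributes a closed one-form on field space. Therefore

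$$\Omega=\frac g2\int_{\mathcal I}\delta\big(T^{ab}\,{\rm vol}_e\big)\wedge\delta q_{ab}.\tag{24}$$

This formula is exact and depends on $f$ only through $g$. It gives $\mathcal R_f^*\Omega=\bar\Omega$.

### 5.3 Linearization

Take $\mathcal I=\mathbb R^3$ and linearize around $A_0$. By (11), $\delta q=\gamma_0$ and $\tau=3\gamma_3+ic^3\gamma_0$. The linearized Ricci tensor is $\frac12c^2\gamma_0$, so $C=\frac12c^3\gamma_0$ and $T=3\gamma_3$. Thus (23) conjugates $\gamma_0$ and $\gamma_3$, and hence $\gamma$. This is the operator $\mathcal R$ of (9).

In terms of the creation and annihilation operators of [1], with phases referred to $t=0$,

$$\begin{pmatrix}\delta q_{ij}\\T_{ij}\end{pmatrix}=\sqrt{\frac2g}\int\frac{d^3k}{(2\pi)^32\omega}\begin{pmatrix}i/\omega\\\omega^2\end{pmatrix}\big(m_im_ja_k^-+\bar m_i\bar m_ja_k^+\big)e^{i\vec k\cdot\vec x}+{\rm h.c.}$$

The canonical pair in (24) is therefore the non-linear counterpart of these modes, and (20) expands the interacting connection in terms of it.

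The linearization also fixes (23) within a natural class. Consider a map $(e,\tau)\mapsto(\bar e,\tau')$ compatible with (22), where $\tau'$ is a universal polynomial in $\bar\tau$, the curvature of $\bar e$, and their covariant derivatives. Under constant rescalings, $\tau$ has weight 3, the curvature has weight 2 and each derivative has weight 1. So $\tau'$ is linear in $\bar\tau$ and $\overline{\nabla{\rm Ric}}$. The only spin 2 component of $\nabla{\rm Ric}$ is $C$, and hence $\tau'=c_1\bar\tau+c_2\bar C$. Agreement with $\mathcal R$ forces $c_1=1$ and $c_2=4i$, which is (23).

### 5.4 General Relativity

For $f=f_{\rm GR}$, a solution is the self-dual spin connection of a complex Einstein metric conformal to $\hat{\mathsf g}$. To leading order, $X-\mathbb 1$ is a constant multiple of its self-dual Weyl curvature [2]. In geodesic coordinates the metric is

$$(Mt)^{-2}\big(-dt^2+q+t^2q_2+t^3q_3+\dots\big),$$

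and it is determined by $q$ and $q_3$.

The leading electric and magnetic parts of the Weyl tensor of such a metric are universal multiples of $q_3$ and $C$ respectively [7, 13]. So $\tau$ is a universal linear combination of these two tensors. Section 5.3 fixes the coefficients and gives $T=3q_3$. Thus for GR the map (23) is complex conjugation of the metric.

Now let $f$ have order $n$. By (8), the functions $X(\chi)$ for $f$ and for GR differ by $O(\chi^{n-1})$. The identity $X^{ij}d\psi_{ij}=0$ reads $3\,d\zeta=-(X-\mathbb 1)^{ij}d\chi_{ij}$, so the two functions $\zeta$ differ by $O(\chi^n)$. The right-hand sides of (20) then differ by $O(t^{3n-4})$. Solutions with equal data therefore differ by $O(t^{3n-3})$.

We collect these results.

**Theorem 1.** *For every $f$ as in Section 2.1, the map (23) is a diffeomorphism covariant real structure on ${\rm Sol}_f$, with the following properties.*

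1. *Its linearization around de Sitter space is the operator $\mathcal R$ of [1].*
2. *For GR it is complex conjugation of the Einstein metric.*
3. *For closed $\mathcal I$, the symplectic form is real on the real section. Matching the data $(e,T)$ identifies this section symplectically with the phase space of real analytic asymptotically de Sitter Einstein metrics, at the same value of $g$.*
4. *If $f$ has order $n$, matched solutions satisfy $t(A_f-A_{\rm GR})=O(t^{3n-3})$ in the gauge (16).*

## 6 Local reality conditions

This section contains our second main result. The proof adapts two familiar tools to de Sitter space. One is the multi-wave expansion of [14]. The other is the fact that local changes of variables do not affect on-shell poles [15].

### 6.1 Local extensions

Fix any non-empty open set $U$ of the background, and write $\mathcal E_f(a)$ for the expansion of (4) in powers of $a=A-A_0$. Consider a series

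$$\Phi(a)=R_1\bar a+R_2(\bar a)+R_3(\bar a)+\dots,$$

where $R_j$ is a homogeneous polynomial of degree $j$ in $\bar a$ and finitely many of its derivatives. The coefficients are arbitrary smooth functions on $U$, and the number of derivatives may grow with $j$. We say that $\Phi$ *preserves the field equations to order $r$* if

$$\mathcal E_f(\Phi(a))=\mathcal L(\bar a)\,\overline{\mathcal E_f(a)}+O(a^{r+1}).\tag{25}$$

Here $\mathcal L$ is a linear differential operator whose coefficients are differential polynomials in $\bar a$. In words, the equations for $\Phi(a)$ follow from those for $a$ and their derivatives.

GR has such a series, which we now recall [2, 16]. The 2-forms

$$\Sigma=-\frac{{\rm Tr}\sqrt X}{3M^2}\,X^{-1/2}F$$

satisfy $\Sigma^i\wedge\Sigma^j\propto\delta^{ij}$ and define a metric $\mathsf g_A$. Let $A_0+\Phi_{\rm GR}(a)$ be the self-dual spin connection of $\overline{\mathsf g_A}$, in the frame obtained from the background frame by the symmetric square root.

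To check (25), note that $\mathcal E_{\rm GR}=2M^2d_A\Sigma$. This torsion determines, linearly and algebraically, the difference between $A$ and the spin connection of $\Sigma$. Also, $F$ is identically a symmetric matrix of trace $-\Lambda$ times $\Sigma$. Hence ${\rm Ric}-\Lambda\mathsf g_A$ is a linear differential expression in $\mathcal E_{\rm GR}$. Conversely, the curvature of the self-dual connection of any metric $\mathsf g$ has this same form up to terms linear in ${\rm Ric}-\Lambda\mathsf g$. So $\mathcal E_{\rm GR}$ of that connection is a linear differential expression in ${\rm Ric}-\Lambda\mathsf g$. Since the Einstein equations are real, (25) holds to all orders.

By (9), the linear term of $\Phi_{\rm GR}$ is the spacetime form of $\mathcal R$. A *local extension of $\mathcal R$ to order $r$* is a series $\Phi$ with this linear term that satisfies (25). We do not require $\Phi$ to be covariant, symplectic or involutive.

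Nothing is gained by changing $R_1$ by a local gauge transformation or by a multiple of the field equations. The first change is undone by a field-dependent gauge transformation, and the second by subtracting the same multiple of $\overline{\mathcal E_f}$.

**Theorem 2.** *If $f$ has order $n$, a local extension of $\mathcal R$ to order $r$ exists on $U$ if and only if $r\le n-2$. In particular, one exists to all orders if and only if $f=f_{\rm GR}+c_0{\rm Tr}X$.*

Put $(d_1^*\chi)_i=d_{A_0}\chi_{ij}\wedge F_0^j$, and identify 3-forms with 1-forms using the background metric. Up to a non-zero constant, $d_1^*$ is the formal transpose of $d_1$. The linearized operator is $L=d_1^*d_1$, and (8) gives

$$\mathcal E_f(a)=\mathcal E_{\rm GR}(a)-\frac2g\,d_1^*W'(d_1a)+O(a^n).\tag{26}$$

The middle term has degree $n-1$, so $\Phi_{\rm GR}$ is a local extension to order $n-2$. For the rest of this section we set $r=n-1$, suppose that a local extension $\Phi$ to order $r$ exists, and derive a contradiction.

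### 6.2 The linearized operator

Let $S_\pm$ be the spinor spaces. Diffeomorphisms act on $a$ by arbitrary algebraic shifts of its $S_+\otimes S_-$ component [1]. We may therefore take $a\in S_+^3\otimes S_-$. Let $d_0\phi$ be the projection of $d_{A_0}\phi$ on this space, with transpose $d_0^*$. Gauge invariance gives the known complex (see e.g. [17])

$$S_+^2\xrightarrow{\ d_0\ }S_+^3\otimes S_-\xrightarrow{\ d_1\ }S_+^4 .$$

Regard elements of $S_+^j$ as homogeneous polynomials of degree $j$ in two variables. A covector $K$ is then a pair of linear forms $(K_{0'},K_{1'})$, which are independent exactly when $K^2\ne0$. Up to non-zero factors, the symbols are

$$d_0(K)\phi=(K_{0'}\phi,\,K_{1'}\phi),\qquad d_1(K)(a_{0'},a_{1'})=K_{0'}a_{1'}-K_{1'}a_{0'} .$$

So $d_0(K)$ is injective for every $K\ne0$. If $K^2\neq0$, then $d_1(K)$ is surjective and its kernel is the image of $d_0(K)$.

A complex rotation and a rescaling take any $K$ with $K^2\ne0$ to a real Euclidean vector. For such a vector, transposes are adjoints in positive definite inner products. Hence, whenever $K^2\ne0$, we have $\ker L(K)={\rm im}\,d_0(K)$, and the symbols of $d_0^*d_0$ and $L+d_0d_0^*$ are invertible.

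### 6.3 High-frequency series

Let $K$ be a constant covector depending holomorphically on a parameter $k$ in a complex manifold $\mathcal N$. A *wave of momentum $K$ over $\mathcal N$* is a formal series

$$e^{i\lambda K\cdot x}\sum_{j\ge j_0}\lambda^{-j}w_j(k,x),$$

with coefficients smooth on $\mathcal N\times U$ and holomorphic in $k$. The integer $j_0$ may be negative. Waves can be multiplied and differentiated. A differential operator whose symbol at $K$ is invertible can be inverted on them, recursively in $j$.

In the following lemma, "gauge" includes diffeomorphisms, and the gauge parameters are waves over $\mathcal N$.

**Lemma 2.** *Suppose that $K$ is nowhere zero, and that $K^2\ne0$ on a dense subset of $\mathcal N$.*

*(a) If $Lw=0$, then $w$ is pure gauge. Otherwise the leading coefficient of $Lw$ lies in the image of $L(K)$ at every point of $\mathcal N\times U$.*

*(b) Suppose that $K^2\ne0$ everywhere, and that the wave $\mathcal J$ satisfies the linearized identities (6). Then $Lw=\mathcal J$ has a solution.*

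*Proof.* (a) Remove the $S_+\otimes S_-$ component of $w$, and let $w_{j_0}$ be the leading coefficient of what remains. If $L(K)w_{j_0}$ is not identically zero, it is the leading coefficient of $Lw$ and we are done.

Otherwise $w_{j_0}\in{\rm im}\,d_0(K)$ wherever $K^2\neq0$. Since $d_0(K)$ is injective everywhere, its image is a subbundle. By continuity $w_{j_0}=d_0(K)\phi$ on all of $\mathcal N\times U$, with $\phi$ smooth and holomorphic in $k$. A gauge transformation removes this coefficient without changing $Lw$, and we repeat the argument. If the process never stops, the gauge parameters sum to a wave and $w$ is pure gauge.

(b) The identities say that $\mathcal J\in S_+^3\otimes S_-$ and $d_0^*\mathcal J=0$. Solve $(L+d_0d_0^*)w=\mathcal J$. Applying $d_0^*$ gives $(d_0^*d_0)\,d_0^*w=0$. Hence $d_0^*w=0$ and $Lw=\mathcal J$. ∎

Part (a) holds however many positive powers of $\lambda$ occur in $w$. This is what allows $\Phi$ to contain any number of derivatives.

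### 6.4 Choice of the momenta

Regard $W$ as a symmetric $n$-linear form on $S_+^4$. Fourth powers of spinors span $S_+^4$, so $W(\kappa_0^4,\dots,\kappa_r^4)$ is a non-zero polynomial in the spinors $\kappa_j$. We can therefore choose pairwise independent $\kappa_0,\dots,\kappa_r$ with

$$W(\kappa_0^4,\dots,\kappa_r^4)\neq0 .\tag{27}$$

Consider the vector space of primed spinors $(\tilde\kappa_0,\dots,\tilde\kappa_r)$ for which the null covectors $k_j=\kappa_j\tilde\kappa_j$ sum to zero. For $I\subset\{1,\dots,r\}$ put $K_I=\sum_{j\in I}k_j$.

Any two of the $\kappa_j$ span $S_+$. So any one $\tilde\kappa_j$ can be prescribed freely on this vector space. The same is true of any one $K_I$ with $2\le|I|\le r-1$, because both $I$ and its complement in $\{0,\dots,r\}$ have at least two elements. A generic point therefore satisfies

$$\omega_j\ne0\quad(0\le j\le r),\qquad K_I^2\ne0\quad(2\le|I|\le r-1).\tag{28}$$

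Call this configuration $k^\circ=(k_1,\dots,k_r)$. Its total momentum $K=k_1+\dots+k_r$ equals $-\kappa_0\tilde\kappa_0$, which is non-zero and null.

Let $\mathcal N$ be a small neighbourhood of $k^\circ$ in the product of $r$ complex null cones, on which (28) holds with $k_0=-K$. No open subset of a null cone lies in a hyperplane, so $K^2\ne0$ on a dense subset of $\mathcal N$.

Put $\mathcal N'=\{-\bar k:k\in\mathcal N\}$. With $\lambda$ real, the rule $\bar w(k,x)=\overline{w(-\bar k,x)}$ takes waves over $\mathcal N'$ to waves over $\mathcal N$. We call a wave *regular* if it is defined on the whole neighbourhood, including the locus $K^2=0$.

### 6.5 A solution common to both theories

Introduce real commuting parameters $\eta_1,\dots,\eta_r$ with $\eta_j^2=0$, and consider

$$a=\sum_{I\ne\emptyset}\eta_I\,a_I,\qquad\eta_I=\prod_{j\in I}\eta_j,$$

where $a_I$ is a wave of momentum $K_I$. All expressions of degree greater than $r$ in $a$ vanish. We write $a_{\rm top}$ for the component with $I=\{1,\dots,r\}$ and call the other components *proper*.

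Over $\mathcal N'$, take $a_{\{j\}}$ to be the solution (9), (12) with momentum $\lambda k_j$ and the upper sign, so that $d_1a_{\{j\}}=0$. The $\eta_I$ component of $\mathcal E_{\rm GR}(a)=0$ has the form $La_I=\mathcal J_I$, where $\mathcal J_I$ is built from components with smaller index sets. Once the equations for those sets hold, the $\eta_I$ component of (6) says that $\mathcal J_I$ satisfies the linearized identities.

Lemma 2(b) therefore gives a solution of GR by induction on $|I|$. Its proper components are regular by (28). The component $a_{\rm top}$ is defined where $K^2\ne0$.

The middle term of (26) has degree $r$, so it involves only the $d_1a_{\{j\}}$, which vanish. Thus the same $a$ also solves $\mathcal E_f(a)=0$.

### 6.6 Comparison of the two conjugates

Put $a'=\Phi_{\rm GR}(a)$ and $a''=\Phi(a)$. By (25), on the part of $\mathcal N$ where $K^2\ne0$,

$$\mathcal E_{\rm GR}(a')=0,\qquad\mathcal E_f(a'')=0 .$$

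Both fields have the linear components $v_j=R_1\bar a_{\{j\}}$. All their proper components are regular, being differential polynomials in regular waves. Each top component is $R_1\bar a_{\rm top}$ plus a regular wave. Therefore $a''_{\rm top}-a'_{\rm top}$ is regular. This is the step that uses locality.

We next make the proper components agree, by induction on $|I|$. Suppose that they agree on all smaller sets, and that $2\le|I|<r$. The two field equations coincide below degree $r$, so $L(a''_I-a'_I)=0$. By Lemma 2(a), the difference is pure gauge with regular parameters $(\phi,\xi)$. Replace $A''=A_0+a''$ by

$$A''-\eta_I\big(d_{A''}\phi+\iota_\xi F''\big).$$

Since $\eta_I^2=0$, this is an exact symmetry of the field equations. It makes the $I$ components agree. Its other effects are on components whose index set contains $I$, and these changes are built from $\phi$, $\xi$ and proper components. All the regularity statements are preserved.

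When the proper components agree, we subtract the top components of the two field equations. By (26), the regular wave $w=a''_{\rm top}-a'_{\rm top}$ satisfies

$$Lw=\frac2g\,d_1^*\Big[W'\Big(\sum_j\eta_j\,d_1v_j\Big)\Big]_{\rm top}.\tag{29}$$

Both sides are regular, so (29) holds on all of $\mathcal N$.

### 6.7 The obstruction

Conjugation exchanges the signs in (13). So $d_1v_j$ is a non-zero multiple of $\lambda^3t^3\,m\otimes m\;e^{i\lambda k_j\cdot x}$. The leading term of $d_1^*d_1v_j=0$ says that the spinor $\chi_{ABCD}$ representing $m\otimes m$ satisfies $k_j^{AA'}\chi_{ABCD}=0$. At $k^\circ$, this spinor is therefore a non-zero multiple of $\kappa_j^4$.

At $k^\circ$ we have $K=-\kappa_0\tilde\kappa_0$. Choose a primed spinor $\tilde\beta$ independent of $\tilde\kappa_0$, and put $y=\kappa_0^3\otimes\tilde\beta$. Then $d_1(K)y$ is a non-zero multiple of $\kappa_0^4$, which $d_1^*(K)$ annihilates. Hence $L(K)y=0$. Since $L(K)$ is symmetric, $y$ pairs to zero with its whole image.

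On the other hand, pair $y$ with the coefficient of $\lambda^{3r+1}$ on the right of (29), which is the highest power present. Moving $d_1^*(K)$ onto $y$, we obtain a non-zero multiple of

$$W(\kappa_0^4,\kappa_1^4,\dots,\kappa_r^4).$$

This is non-zero by (27). So the leading coefficient of $Lw$ is not in the image of $L(K)$ at $k^\circ$. This contradicts Lemma 2(a) and proves Theorem 2. ∎

For example, when $n=3$ the polynomial $W$ is a multiple of ${\rm Tr}\,\chi^3$. The obstruction is then proportional to $\langle\kappa_0\kappa_1\rangle^2\langle\kappa_1\kappa_2\rangle^2\langle\kappa_2\kappa_0\rangle^2$, the all-plus three-point amplitude of [4].

## 7 Discussion

The linear real structure of [1] extends to the full dynamics of every theory in the family (2). The real section has the degrees of freedom and Poisson brackets of Lorentzian GR, with $(q,T)$ as exact canonical variables. Outside GR, no extension can be written as a local series, and Theorem 2 gives the precise order at which this fails. The obstruction found in [5] for the spatial metric therefore cannot be avoided by local non-linear corrections to the conjugation map.

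Theorem 1 concerns classical analytic solutions near future infinity. We have not treated non-analytic data, and we make no claim that the quantum theory is unitary.

A solution that extends to both past and future infinity can be conjugated at either end. In GR the two operations agree, since each is conjugation of the metric. Whether they can agree for another $f$ is a global question that Theorem 2 does not decide. It is the classical de Sitter counterpart of unitarity of the S-matrix, and the amplitudes of [3, 4] suggest that the answer is no.
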